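\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\ros}{\mbox{ROS}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating the Makespan of a Routing Open Shop\\ with a Fixed Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the routing open shop problem, $m$ machines travel through a network to process jobs located at its nodes. No job may be served by two machines at once, and the time at which the last machine returns to the depot is to be minimized. The best previous approximation ratios are $13/8$ for two machines and $O(\log m)$ in general. We settle the approximability of the problem for every fixed $m$, relative to the metric traveling salesman problem (TSP): any $\alpha$-approximation for TSP yields an $(\alpha+\eps)$-approximation for the routing open shop. Since TSP is a special case, only the $\eps$ could be improved. Thus, for every fixed $m$, we obtain a ratio below $3/2$ on arbitrary networks, and polynomial time approximation schemes on trees, on planar networks, and in the Euclidean plane. We also determine how far the optimal makespan of two machines can exceed the standard lower bound. The worst ratio was known to lie between $6/5$ and $4/3$, and we show that it is $4/3$.
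\end{abstract}

\section{Introduction}

In classical shop scheduling, a machine that finishes one job can start the next immediately. This is unrealistic when the jobs are too large to move, or when they are sites that must be visited by several crews, each with its own task. The machines then travel to the jobs, and a schedule has to serve two purposes. Each machine should follow a short route, and the routes should be coordinated so that machines seldom wait for one another. The {\em routing open shop} of Averbakh, Berman, and Chernykh \cite{ABC05,ABC06} models this situation. It contains both the open shop problem and the metric traveling salesman problem (TSP). With a fixed number of machines, the first of these has a polynomial time approximation scheme (PTAS) \cite{SW98}. It is therefore natural to ask whether the combined problem is any harder to approximate than TSP alone. We show that it is not.

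\subsection{Problem Definitions, Previous Work, and Our Results}

We are given a finite set of {\em nodes} with a metric $d$ of travel times. One node $o$ is the {\em depot}. There are $m$ machines $M_1,\ldots,M_m$ and $n$ jobs $J_1,\ldots,J_n$. Job $J_j$ is located at a node $v_j$, and every node other than $o$ holds at least one job. Machine $M_i$ has to perform an {\em operation} $O_{ij}$ on $J_j$, which takes $p_{ij}\geq 0$ time and cannot be interrupted. For an operation $e$, we write $p(e)$ for its processing time and $v(e)$ for its node. The {\em length} of $J_j$ is $p_j=\sum_i p_{ij}$, and the {\em load} of $M_i$ is $\ell_i=\sum_j p_{ij}$.

A {\em schedule} specifies an order of the operations of each machine and a starting time $\sigma(e)$ for each operation $e$. If $e$ is first on its machine, then $\sigma(e)\geq d(o,v(e))$. If $f$ follows $e$ on a machine, then $\sigma(f)\geq\sigma(e)+p(e)+d(v(e),v(f))$. A machine whose last operation is $e$ {\em returns} at time $\sigma(e)+p(e)+d(v(e),o)$, and the latest return time is the {\em makespan}. Two operations $e$ and $f$ of the same job {\em conflict} if
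\[
\sigma(e)<\sigma(f)+p(f)\quad\mbox{and}\quad \sigma(f)<\sigma(e)+p(e).
\]
A schedule without conflicts is {\em feasible}. The routing open shop problem, abbreviated \ros, asks for a feasible schedule of minimum makespan $\lambda^*$. For fixed $m$, it is usually written $ROm||R_{\max}$.

Let $T^*$ be the length of a shortest tour of the nodes. The {\em standard lower bound} on $\lambda^*$ is
\[
\lambda_0=\max\Big\{\max_i\,(\ell_i+T^*),\ \max_j\,(p_j+2d(o,v_j))\Big\}.
\]

\ros\ is NP-hard even for two machines and two nodes \cite{ABC06}. Averbakh {\em et al.}~\cite{ABC06} gave a $7/4$-approximation for two machines and an $O(m)$-approximation in general. Chernykh, Kononov, and Sevastyanov \cite{CKS13} improved these ratios to $13/8$ and $O(\sqrt m)$. After further progress by Yu and Zhang \cite{YZ11}, Kononov \cite{K15} obtained the ratio $O(\log m)$. An approximation scheme is known for two machines on two nodes \cite{K12}, but we are not aware of one even for two machines on a tree.

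Throughout, $\calA$ denotes a polynomial time algorithm that computes an $\alpha$-approximate tour of any given subset of the nodes. We may assume $1\leq\alpha\leq 2$, since doubling a minimum spanning tree achieves the ratio $2$. Our main result is a polynomial time $(\alpha+\eps)$-approximation for \ros, for every fixed $m$ and $\eps>0$ (Theorem~\ref{theo:main}). When all processing times are zero, \ros\ is TSP, so the two problems have the same approximation threshold. On arbitrary networks our ratio is below $3/2$, which improves the previous ratios for every fixed $m\geq 2$. On trees, planar networks, and the Euclidean plane we obtain a PTAS.

Unlike the earlier algorithms, ours runs in polynomial time only when $m$ is fixed. Such a restriction is needed for a result of this form. If $m$ is part of the input, then approximating within a factor below $5/4$ is NP-hard even on a single node \cite{W97}, where $\alpha=1$.

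A second question concerns the largest possible value of $\lambda^*/\lambda_0$ for two machines. This value is $6/5$ on two nodes \cite{ABC05}, on three nodes \cite{CL16}, and on trees (see \cite{C21}). On arbitrary networks it is at most $4/3$ \cite{CKS13}, and it has been open whether it ever exceeds $6/5$ \cite{C21}. We give an instance on eight nodes whose ratio is exactly $4/3$ (Theorem~\ref{theo:gap}).

\subsection{Related Work}

Gonzalez and Sahni \cite{GS76} showed that the open shop without travel times is solvable in polynomial time for two machines and is NP-hard for three. The PTAS of Sevastianov and Woeginger \cite{SW98} divides the jobs into three size classes so that the middle class is negligible, and we use the same device. Random delays as a means of avoiding conflicts go back to Leighton, Maggs, and Rao \cite{LMR94} and to Shmoys, Stein, and Wein \cite{SSW94}. Variants of \ros\ with unit processing times \cite{BP16} and with machine-dependent travel times \cite{CL19} have also been studied.

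On the routing side, Blum {\em et al.}~\cite{B07} used dynamic programming over distance cuts that an optimal path crosses only once. Traub, Vygen, and Zenklusen \cite{TVZ20} reduced Path TSP to TSP by guessing, for a constant number of rounds, the optimal edges in cuts that are crossed a constant number of times. Traub and Vygen \cite[Chapter~16]{TV24} proved such a reduction for a fixed number of paths with given endpoints. Li obtained prize-collecting \cite{Li26a} and asymmetric \cite{Li26b} versions. These results bound the {\em total} cost of the paths, whereas we need a bound for each path. Our Lemma~\ref{lem:cut} and its repeated use adapt the argument of \cite{TVZ20,TV24}. We combine them with tour splitting, which is due to Frederickson, Hecht, and Kim \cite{FHK78}.

\subsection{An Overview of Our Approaches}

Our eight-node instance shows that an analysis against $\lambda_0$ cannot give a ratio below $4/3$, even if an optimal tour is available. We therefore compare with an optimal schedule directly.

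Only a constant number of jobs are large, so we can guess the order in which an optimal schedule performs their operations. These operations divide the route of each machine into a constant number of {\em legs}. A bound on the total length of the route is not enough. If one leg is too long, then the machine reaches a large job late, and other machines may have to wait for it. Hence we approximate all legs of a machine simultaneously, without knowing which jobs belong to which leg.

To do so, we decompose the optimal legs into clusters. The edges between clusters are found exactly by dynamic programming. Each cluster is toured by $\calA$, and this tour is divided among the legs according to what they spent in the cluster. Dividing a tour costs an amount proportional to the diameter of the cluster. The decomposition ensures that the sum of these diameters is small.

Once the routes are chosen, we leave short gaps between the operations of each large job and shift the machines against one another by less than the gap. For a suitable shift, the jobs that still have conflicts have a small total length. Their conflicts are then removed at a cost equal to that length.

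Section~\ref{sec:cover} solves the routing subproblem, and Section~\ref{sec:general} gives the algorithm for \ros. Section~\ref{sec:two} treats the standard lower bound for two machines, and Section~\ref{sec:concl} lists some open questions.

\section{The Path Cover Problem}
\label{sec:cover}

Let $V$ be a set of $N$ points with a symmetric distance function $w\geq 0$ that satisfies the triangle inequality. Distinct points may be at distance zero. Let $s_1,t_1,\ldots,s_k,t_k$ be distinct points of $V$, called {\em terminals}. A {\em path cover} consists of $k$ disjoint paths $P_1,\ldots,P_k$ that together contain all points of $V$, where $P_i$ runs from $s_i$ to $t_i$. In this section, $\calA$ computes $\alpha$-approximate tours of subsets of $V$ with respect to $w$.

We are given a number $L>0$, and we regard $k$ and $\delta>0$ as constants. Our goal is a list of path covers with the following property. For every path cover $P$ of total length at most $L$, the list contains a path cover $P'$ such that
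\begin{equation}\label{eq:goal}
w(P'_i)\leq \alpha\, w(P_i)+\delta L\qquad\mbox{for all } 1\leq i\leq k.
\end{equation}

\subsection{Preliminaries}

Define the constants
\[
R=\lceil 24/\delta\rceil,\qquad q_0=k,\qquad q_{h+1}=3Rq_h^2\quad(h\geq 0),\qquad K=q_R.
\]
A {\em ball} is a set $B(z,r)=\{v\in V\mid w(z,v)\leq r\}$ with $z\in V$ and $r\geq 0$. A subset of $V$ is {\em $q$-simple} if it is a Boolean combination of at most $q$ balls.

A {\em fragment} on a set $X\subseteq V$ is a collection of at most $K$ directed walks in $X$ that together visit all points of $X$. Each walk carries a {\em label} from $\{1,\ldots,k\}$. The {\em signature} of the fragment is the multiset that contains a triple $(i,a,b)$ for each walk, where $i$ is its label, $a$ its first point, and $b$ its last point. The {\em $i$-cost} of the fragment is the total length of its walks with label $i$.

Fragments on two disjoint sets can be {\em joined} as follows. We arrange their walks into at most $K$ sequences, each consisting of walks with a common label. We then turn each sequence into one walk by adding an edge from the last point of each walk to the first point of the next. The result is a fragment on the union. Its signature and the added edges depend only on the two signatures and on the arrangement.

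\subsection{The Algorithm Description}

Let $\mu=L/(NR)$. We process the nonempty $K$-simple sets $X$ in order of increasing size and compute a table $F(X)$ of fragments on each. There are two kinds of candidates for $F(X)$.

The {\em basic} candidates come from a tour. We run $\calA$ on $X$ and list the points of $X$ in tour order as $u_1,\ldots,u_{|X|}$. Consider any signature with at most $K$ triples whose points lie in $X$. Consider also any division of the list into $k$ consecutive, possibly empty, {\em blocks}, such that the $i$-th block is empty if the label $i$ does not occur in the signature. For each label $i$ that occurs, we pick one triple $(i,a,b)$ and form the walk that starts at $a$, traverses the $i$-th block, and ends at $b$. Every other triple $(i,a,b)$ becomes the walk that goes directly from $a$ to $b$. These walks form a candidate.

The {\em joined} candidates come from smaller sets. For every partition of $X$ into two nonempty $K$-simple sets $X'$ and $X''$, we join each fragment of $F(X')$ with each fragment of $F(X'')$ in all possible ways.

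We discard every candidate that has an $i$-cost above $26L$ for some $i$. Two remaining candidates are {\em equivalent} if they have the same signature and, for every $i$, their $i$-costs agree after rounding down to a multiple of $\mu$. The table $F(X)$ keeps one candidate from each equivalence class.

Finally, we take all fragments in $F(V)$ with the signature $\{(i,s_i,t_i)\mid 1\leq i\leq k\}$. In each of them, we keep the ends of the walks and one occurrence of every non-terminal, and we skip all other occurrences. This gives a path cover and increases no length. The resulting path covers form our list.

\subsection{The Correctness of the Algorithm}

Fix a path cover $P$ of total length at most $L$. For $X\subseteq V$, a {\em strand} of $X$ is a maximal subpath of some $P_i$ whose points all lie in $X$. It may be a single point, and it inherits the direction and the label $i$ of $P_i$. Let $c_i(X)$ be the total length of the strands of $X$ with label $i$, and let $c(X)=\sum_i c_i(X)$. The {\em diameter} of a set or strand is the largest distance between two of its points. Let $\rho(X)$ be the sum of the diameters of the strands of $X$.

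We call $X$ {\em $q$-regular} if it is $q$-simple and has at most $q$ strands. A {\em $q$-regular split} of $X$ is an ordered partition $Y_1,\ldots,Y_t$ of $X$ into nonempty sets such that each $Y_h$ and each union $Y_1\cup\cdots\cup Y_h$ is $q$-regular.

The first lemma finds a split that cuts edges of total length nearly $\rho(X)$.

\begin{lemma}\label{lem:cut}
Every nonempty $q$-regular set $X$ has a $3Rq^2$-regular split $Y_1,\ldots,Y_t$ with
\[
\rho(X)\leq c(X)-\sum_{h=1}^t c(Y_h)+\frac{c(X)}{R}.
\]
\end{lemma}
\begin{proof}
In this proof, an edge means an edge of a strand of $X$. An edge {\em crosses} a set if exactly one of its endpoints lies in the set. Let $S_1,\ldots,S_{q'}$ be the strands of $X$, where $q'\leq q$. Let $r_a$ be the diameter of $S_a$, and let $z_a$ be one point of a pair in $S_a$ at distance $r_a$.

An edge $uv$ crosses $B(z_a,r)$ exactly for the radii $r$ in an interval of length $|w(z_a,u)-w(z_a,v)|\leq w(u,v)$. Hence the number of edges crossing $B(z_a,r)$, integrated over $r\geq 0$, is at most $c(X)$. Call $r$ {\em light for $a$} if this number is at most $qR$. The radii that are not light for $a$ have measure at most $c(X)/(qR)$.

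The empty set and the sets $X\cap B(z_a,r)$, for $r$ light for $a$, form a chain
\[
\emptyset=C_{a,0}\subsetneq C_{a,1}\subsetneq C_{a,2}\subsetneq\cdots .
\]
Its last member is $X$, since every sufficiently large radius is light. For $v\in X$, let $y_a(v)$ be the smallest index $y$ with $v\in C_{a,y}$. Partition $X$ according to the vector $(y_1(v),\ldots,y_{q'}(v))$, and let $Y_1,\ldots,Y_t$ be the parts in lexicographic order of their vectors.

We first check regularity. Let $(y_1,\ldots,y_{q'})$ be the vector of $Y_h$, and let $Z$ be either $Y_h$ or $Y_1\cup\cdots\cup Y_h$. For $v\in X$, membership in $C_{a,y_a-1}$ and $C_{a,y_a}$ determines whether $y_a(v)$ is smaller than, equal to, or larger than $y_a$. Membership in $Z$ is therefore determined by these at most $2q$ sets. Since $X$ is $q$-simple, $Z$ is $3q$-simple. Moreover, an edge that crosses $Z$ crosses one of these sets, so at most $2q\cdot qR$ edges cross $Z$. Deleting them from the strands of $X$ leaves at most $q+2Rq^2\leq 3Rq^2$ paths, and the strands of $Z$ are among these paths. Thus $Z$ is $3Rq^2$-regular.

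Next, call an edge {\em cut} if its endpoints lie in different parts. The cut edges have total length $c(X)-\sum_h c(Y_h)$. Suppose that $r<r_a$ is light for $a$. The strand $S_a$ has points both inside and outside $B(z_a,r)$, so one of its edges crosses this ball, and that edge is cut. Hence the intervals of radii that belong to the cut edges of $S_a$ cover all light radii in $[0,r_a)$. The cut edges of $S_a$ therefore have total length at least $r_a-c(X)/(qR)$. Summing over $a$ proves the inequality.
\end{proof}

Even if all strands of a set have small diameters, they may be far from one another. The next lemma separates them in that case. Call a set $Y$ {\em compact} if its diameter is at most $2\rho(Y)$ and it has a tour of length at most $c(Y)+3\rho(Y)$.

\begin{lemma}\label{lem:cluster}
Every nonempty $q$-regular set $X$ has a $2q$-regular split in which each part is compact and is a union of strands of $X$.
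\end{lemma}
\begin{proof}
Define $S_a$, $r_a$, and $z_a$ as before, numbered so that $r_1\leq r_2\leq\cdots\leq r_{q'}$. Say that two strands $S_a$ and $S_b$ are {\em adjacent} if some point of $S_a$ is within distance $\min\{r_a,r_b\}$ of some point of $S_b$. For each connected component of this adjacency graph, the union of its strands is one part. We order the parts arbitrarily.

Let $v\in S_b$, and let $a$ be the smallest index with $v\in B(z_a,r_a)$. Since $S_b\subseteq B(z_b,r_b)$, we have $a\leq b$. Hence $w(z_a,v)\leq r_a=\min\{r_a,r_b\}$, so $S_a$ and $S_b$ are equal or adjacent. The part containing a point of $X$ is thus determined by its membership in the $q'$ balls $B(z_a,r_a)$. Every union of parts is therefore $2q$-simple. It has at most $q$ strands, so the split is $2q$-regular.

Consider a part $Y$ and a rooted spanning tree of its component. For each tree edge, connect a closest pair of points of its two strands by a {\em link}. A link is no longer than the diameter of the child strand, so the links have total length at most $\rho(Y)$. We can travel between any two points of $Y$ by following the tree, using each link at most once and making at most one direct step within each strand. This shows that the diameter of $Y$ is at most $2\rho(Y)$.

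To obtain a tour, close each strand by an edge between its ends, and add two copies of each link. The resulting multigraph on $Y$ is connected, has even degrees, and has length at most $c(Y)+3\rho(Y)$. Shortcutting an Euler tour completes the proof.
\end{proof}

\begin{lemma}\label{lem:tree}
There is a rooted binary tree whose nodes are nonempty $K$-regular sets, with the following properties.
\begin{description}
\item[(a)] The root is $V$, and each internal node is the disjoint union of its two children.
\item[(b)] Each leaf is compact.
\item[(c)] The sum of $\rho(Y)$ over all leaves $Y$ is at most $2L/R$.
\end{description}
\end{lemma}
\begin{proof}
The set $V$ is $q_0$-regular. Let $\calX_0=\{V\}$. For $0\leq h<R$, obtain $\calX_{h+1}$ by applying Lemma~\ref{lem:cut} with $q=q_h$ to every set of $\calX_h$. Each $\calX_h$ is then a partition of $V$ into $q_h$-regular sets. Write $c(\calX_h)$ and $\rho(\calX_h)$ for the sums of $c$ and $\rho$ over $\calX_h$. As $c(\calX_h)\leq L$, Lemma~\ref{lem:cut} gives
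\[
\rho(\calX_h)\leq c(\calX_h)-c(\calX_{h+1})+L/R.
\]
The right-hand sides for $0\leq h<R$ sum to at most $2L$. Hence $\rho(\calX_h)\leq 2L/R$ for some $h<R$.

Keep the splits that lead to this $\calX_h$, and split each set of $\calX_h$ once more by Lemma~\ref{lem:cluster}. This last step breaks no strand, so the final parts satisfy (b) and (c). All splits used are $K$-regular, because $2q_h\leq q_R$. We replace each split $Y_1,\ldots,Y_t$ by binary steps: for $b=t,t-1,\ldots,2$, the set $Y_1\cup\cdots\cup Y_b$ has the children $Y_1\cup\cdots\cup Y_{b-1}$ and $Y_b$. This gives the tree.
\end{proof}

The strands of a node $X$ of this tree form a fragment on $X$. We denote its signature by $\Gamma(X)$.

\begin{lemma}\label{lem:leaf}
For each leaf $Y$, some basic candidate for $F(Y)$ has the signature $\Gamma(Y)$ and has $i$-cost at most $\alpha c_i(Y)+11\rho(Y)$ for every $i$.
\end{lemma}
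\begin{proof}
For each label $i$ that occurs in $\Gamma(Y)$, let $b_i=\alpha c_i(Y)+3\alpha\rho(Y)$. At least one label occurs and $Y$ is compact. Hence the path $u_1,\ldots,u_{|Y|}$ obtained from $\calA$ has length at most $\sum_i b_i$.

Consider the occurring labels in increasing order. Let the $i$-th block be the longest prefix of the remaining list whose length as a path is at most $b_i$. This block is nonempty as long as points remain. If points remained after the last label, then every one of these blocks, together with the edge that follows it, would be longer than its $b_i$. The whole path would then be longer than $\sum_i b_i$, which is impossible. So the blocks exhaust the list and define a basic candidate with the signature $\Gamma(Y)$.

The direct walks of this candidate have total length at most $\rho(Y)$. The walk through the $i$-th block has length at most $b_i+4\rho(Y)$, as the diameter of $Y$ is at most $2\rho(Y)$. The $i$-cost is thus at most $\alpha c_i(Y)+(3\alpha+5)\rho(Y)$, and $3\alpha+5\leq 11$. A label that does not occur has cost zero.
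\end{proof}

For a node $X$, let $\nu(X)$ be the number of nodes in its subtree, and let $\hat\rho(X)$ be the sum of $\rho$ over the leaves of that subtree.

\begin{lemma}\label{lem:table}
For each node $X$, the table $F(X)$ contains a fragment with the signature $\Gamma(X)$ whose $i$-cost, for every $i$, is at most
\[
\alpha c_i(X)+11\hat\rho(X)+\nu(X)\mu .
\]
\end{lemma}
\begin{proof}
We use induction from the leaves. The tree has fewer than $2N$ nodes, so the stated bound is at most $2L+22L/R+2L/R\leq 26L$. It therefore suffices to find a candidate that satisfies the bound with $\nu(X)-1$ in place of $\nu(X)$. Such a candidate is not discarded, and each cost of the equivalent fragment in $F(X)$ is larger by at most $\mu$.

For a leaf, Lemma~\ref{lem:leaf} provides the candidate. Let $X$ have the children $X'$ and $X''$. The strands of $X$ arise by joining the strands of $X'$ and $X''$. The edges added to walks with label $i$ have total length $c_i(X)-c_i(X')-c_i(X'')$. By induction, $F(X')$ and $F(X'')$ contain fragments with the signatures $\Gamma(X')$ and $\Gamma(X'')$ that satisfy the lemma. Joining them by the same arrangement adds the same edges and gives the signature $\Gamma(X)$. The required bound follows from $\alpha\geq 1$, $\hat\rho(X)=\hat\rho(X')+\hat\rho(X'')$, and $\nu(X)-1=\nu(X')+\nu(X'')$.
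\end{proof}

At the root we have $\Gamma(V)=\{(i,s_i,t_i)\mid 1\leq i\leq k\}$ and $c_i(V)=w(P_i)$. The bound of Lemma~\ref{lem:table} is then at most $\alpha w(P_i)+24L/R$. This proves (\ref{eq:goal}).

\subsection{The Algorithm Implementation}

There are at most $N^2$ distinct balls. Hence there are at most $2^{2^K}N^{2K}$ sets that are $K$-simple, and we can list them by enumerating tuples of balls and truth tables. Each table contains at most $(kN^2+1)^K(26NR+1)^k$ fragments. A tour can be divided into blocks in at most $(N+1)^k$ ways, and two fragments can be joined in a constant number of ways. A fragment on $X$ has $O(K|X|)$ edges, by induction on $|X|$. Since $k$, $R$, and $K$ are constants, all these quantities are polynomial in $N$.

\begin{theorem}\label{theo:cover}
For fixed $k$ and $\delta>0$, and any given $L>0$, one can compute in polynomial time a list of path covers such that, for every path cover $P$ of total length at most $L$, some $P'$ in the list satisfies (\ref{eq:goal}).
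\end{theorem}

\section{The General Case of \ros}
\label{sec:general}

We now consider \ros\ with an arbitrary fixed number $m$ of machines. Fix $\eps\in(0,1]$ such that $1/\eps$ is an integer. We first solve a relaxed decision version and then use it to approximate $\lambda^*$.

\subsection{The Decision Version}

Given $\lambda>0$, we must either find a feasible schedule of makespan at most $(\alpha+5\eps)\lambda$ or correctly report that $\lambda<\lambda^*$. If $\sum_j p_j>m\lambda$, then some load exceeds $\lambda$ and we report $\lambda<\lambda^*$. So we assume $\sum_j p_j\leq m\lambda$.

\subsubsection{Preliminaries}

The {\em canonical order} of a schedule sorts all operations by starting time. Ties are broken by completion time, then by machine index, and then by position on the machine.

\begin{observation}\label{obs:order}
The canonical order agrees with the order on each machine. If $e$ precedes $f$ in it, and $e$ and $f$ are operations of one job that do not conflict, then $\sigma(e)+p(e)\leq\sigma(f)$.
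\end{observation}
\begin{proof}
Starting times and completion times are nondecreasing along each machine, which gives the first statement. Suppose that the second statement fails. Since there is no conflict, we have $\sigma(f)+p(f)\leq\sigma(e)\leq\sigma(f)<\sigma(e)+p(e)$. Then $f$ starts at the same time as $e$ and completes earlier, so $f$ precedes $e$, a contradiction.
\end{proof}

We call a job {\em bad} in a schedule if two of its operations conflict.

\begin{lemma}\label{lem:repair}
If the bad jobs of a schedule have total length $Z$, then the schedule can be made feasible in polynomial time while increasing its makespan by at most $Z$.
\end{lemma}
\begin{proof}
Postpone each operation $e$ by the total processing time of those operations of bad jobs that precede $e$ in the canonical order. Let $\sigma'$ denote the new starting times. No operation is postponed by more than $Z$.

If $e$ precedes $f$, then $\sigma'(f)-\sigma'(e)\geq\sigma(f)-\sigma(e)$. By Observation~\ref{obs:order}, the travel constraints still hold, and no job that was free of conflicts becomes bad. If in addition $e$ belongs to a bad job, then $\sigma'(f)-\sigma'(e)\geq\sigma(f)-\sigma(e)+p(e)\geq p(e)$. Hence the conflicts of the bad jobs disappear.
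\end{proof}

Let $\gamma=\eps^2/m^5$. The $m/\eps$ intervals $(\gamma^{h+1}\lambda,\gamma^h\lambda]$ for $0\leq h<m/\eps$ are disjoint. For one of them, the jobs whose lengths lie in it have total length at most $\eps\lambda$. Fix such an $h$ and let $\eta=\gamma^h$. A job $J_j$ is {\em large} if $p_j>\eta\lambda$, {\em small} if $p_j\leq\gamma\eta\lambda$, and {\em medium} otherwise. All operations of a large job are also called large. Define
\[
H=m^2/\eta,\qquad \delta=\eps/H,\qquad g=\delta\lambda .
\]
There are at most $m/\eta$ large jobs, and thus at most $H$ large operations. The number $H$ is bounded in terms of $m$ and $\eps$ alone, and $g\leq Hg=\eps\lambda$. Let $k$ be the number of large jobs plus one.

\subsubsection{The Algorithm Description}

We perform the following four steps for every linear order $\pi$ of the large operations.

\paragraph{Step 1: computing routes.}
Consider a machine $M_i$, and let $e_1,\ldots,e_{k-1}$ be its large operations in the order $\pi$. We build a point set $V_i$. It has one point $e$ for each operation $e$ of $M_i$ that is not large, with node $v(e)$ and processing time $p(e)$. It also has $2k$ terminals with processing time zero. The terminals $s_1$ and $t_k$ are at the depot, and $t_h$ and $s_{h+1}$ are at $v(e_h)$ for $1\leq h<k$. Let $w(a,a)=0$, and for distinct points let
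\[
w(a,b)=d(v(a),v(b))+\frac{p(a)+p(b)}{2}.
\]
This function satisfies the triangle inequality. The $w$-length of a path from $s_h$ to $t_h$ is the time needed to travel along it and to perform the operations in its interior. A path cover of $V_i$ therefore describes a complete route for $M_i$. We call its paths the {\em legs} of the route.

For any subset of $V_i$ with at least two points, the $w$-length of a tour equals its $d$-length plus the total processing time of the subset. The second term does not depend on the tour. Running $\calA$ on the nodes of the subset, and visiting points at the same node consecutively, thus gives an $\alpha$-approximate tour for $w$. We apply Theorem~\ref{theo:cover} to each $V_i$ with the above $\delta$ and with $L=\lambda$. The remaining steps are carried out for every choice of one path cover from each of the $m$ lists.

\paragraph{Step 2: assigning starting times.}
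Each machine begins its first leg at time $0$. It begins every later leg when it completes the preceding large operation, and it never waits within a leg. We assign starting times to the large operations in the order $\pi$. A large operation $e$ starts at the earliest time that satisfies two conditions:
\begin{description}
\item[(i)] its machine has finished the leg that leads to $e$;
\item[(ii)] at least $g$ time has passed since the completion of every operation of the same job that precedes $e$ in $\pi$.
\end{description}
Both conditions refer only to large operations that precede $e$ in $\pi$. We thus obtain a schedule $\sigma$, which need not be feasible.

\paragraph{Step 3: shifting the machines.}
For $u\in[0,g/m]$, let $\sigma_u$ be the schedule obtained from $\sigma$ by postponing all operations of $M_i$ by $iu$, for every $i$. We choose $u$ to minimize the total length of the bad jobs of $\sigma_u$.

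\paragraph{Step 4: removing the conflicts.}
We apply Lemma~\ref{lem:repair} to $\sigma_u$.

\medskip
If one of the resulting feasible schedules has makespan at most $(\alpha+5\eps)\lambda$, we return it. Otherwise, we report $\lambda<\lambda^*$.

\subsubsection{The Correctness of the Algorithm}

\begin{lemma}\label{lem:stretch}
If $\lambda\geq\lambda^*$, then for some order $\pi$ and some choice of path covers, the schedule $\sigma$ of Step 2 has makespan at most $(\alpha+2\eps)\lambda$.
\end{lemma}
\begin{proof}
Let $\sigma^*$ be an optimal schedule, and let $\pi$ be its canonical order restricted to the large operations. By Observation~\ref{obs:order}, the route of $M_i$ in $\sigma^*$ defines a path cover of $V_i$. Its total length is at most $\lambda$. By Theorem~\ref{theo:cover}, we can choose the path covers so that each optimal leg, of length $x$ say, is replaced by a leg of length at most $\alpha x+g$.

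Let $\pi(e)\geq 1$ be the position of a large operation $e$ in $\pi$. We show by induction that
\begin{equation}\label{eq:stretch}
\sigma(e)\leq\alpha\sigma^*(e)+\pi(e)\,g .
\end{equation}
Let $x$ be the length of the optimal leg that leads to $e$. If $e$ is the first large operation of its machine, then $x\leq\sigma^*(e)$, and condition (i) holds by time $\alpha\sigma^*(e)+g$. Otherwise, let $f$ be the previous large operation of that machine. We have $\sigma^*(f)+p(f)+x\leq\sigma^*(e)$, so condition (i) holds by time
\[
\sigma(f)+p(f)+\alpha x+g\ \leq\ \alpha\big(\sigma^*(f)+p(f)+x\big)+(\pi(f)+1)g\ \leq\ \alpha\sigma^*(e)+\pi(e)g .
\]
Now let $f$ be an operation of the same job that precedes $e$ in $\pi$. Observation~\ref{obs:order} gives $\sigma^*(f)+p(f)\leq\sigma^*(e)$. The same calculation with $x=0$ shows that condition (ii) also holds by that time. This proves (\ref{eq:stretch}).

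The calculation for condition (i) applies equally to the last leg of a machine, with the return to the depot in place of the start of $e$. Every machine therefore returns by time $\alpha\lambda^*+(H+1)g\leq(\alpha+2\eps)\lambda$.
\end{proof}

\begin{lemma}\label{lem:shift}
For the value $u$ chosen in Step 3, the bad jobs of $\sigma_u$ have total length at most $2\eps\lambda$.
\end{lemma}
\begin{proof}
The shifts of two machines differ by at most $g$. By condition (ii), no large job is bad for any $u$. The medium jobs have total length at most $\eps\lambda$.

Consider a small job $J_j$. Its operations $O_{ij}$ and $O_{i'j}$ conflict in $\sigma_u$ if and only if
\begin{equation}\label{eq:interval}
-p_{ij}<\sigma(O_{ij})-\sigma(O_{i'j})+(i-i')u<p_{i'j}.
\end{equation}
Since $|i-i'|\geq 1$, this confines $u$ to an interval of length at most $p_{ij}+p_{i'j}$. Summing over the pairs of machines, the values $u$ for which $J_j$ is bad have measure at most $mp_j$. Averaged over $u\in[0,g/m]$, the total length of the bad small jobs is thus at most
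\[
\frac{m}{g}\sum_{J_j\ \mathrm{small}} mp_j^2\ \leq\ \frac{m^2}{g}\cdot\gamma\eta\lambda\cdot m\lambda\ =\ \frac{m^5\gamma}{\eps}\,\lambda\ =\ \eps\lambda ,
\]
where we used $g=\eps\eta\lambda/m^2$. Some $u$ does at least as well as the average.
\end{proof}

Suppose that $\lambda\geq\lambda^*$, and consider the choices given by Lemma~\ref{lem:stretch}. Step 3 adds at most $g\leq\eps\lambda$ to the makespan. By Lemmas~\ref{lem:repair} and \ref{lem:shift}, Step 4 adds at most $2\eps\lambda$. The algorithm therefore finds a feasible schedule of makespan at most $(\alpha+5\eps)\lambda$.

\subsubsection{The Algorithm Implementation}

The number of orders $\pi$ is a constant, and $k$ and $1/\delta$ are bounded by constants. Each list in Step 1 has polynomial size. As $m$ is fixed, there are polynomially many choices of path covers. In Step 3, the endpoints of the intervals (\ref{eq:interval}), taken over all jobs, divide $[0,g/m]$ into $O(m^2n)$ pieces. The set of bad jobs is constant in the interior of each piece, so it suffices to test the endpoints and the midpoint of every piece. Steps 2 and 4 also take polynomial time.

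\begin{theorem}\label{theo:decision}
For fixed $m$ and $\eps$, and any $\lambda>0$, one can in polynomial time either compute a feasible schedule of makespan at most $(\alpha+5\eps)\lambda$ or conclude that $\lambda<\lambda^*$.
\end{theorem}

\subsection{The Optimization Version}

Let $T\leq 2T^*$ be the length of the tour that $\calA$ computes on all nodes, and let $U=\sum_i(\ell_i+T)$. Sending the machines along this tour one after another gives a feasible schedule of makespan at most $U$, which is optimal if $U=0$. Since $\ell_i+T\leq 2\lambda^*$ for each $i$, we have $U/(2m)\leq\lambda^*\leq U$.

We apply Theorem~\ref{theo:decision} to the values $\lambda=U(1+\eps)^{-h}$ for all integers $0\leq h\leq\log_{1+\eps}(2m)$, and we keep the best schedule found. One of these values lies in $[\lambda^*,(1+\eps)\lambda^*]$. The makespan is therefore at most $(\alpha+5\eps)(1+\eps)\lambda^*\leq(\alpha+12\eps)\lambda^*$. Rescaling $\eps$ gives our main result.

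\begin{theorem}\label{theo:main}
Suppose that an $\alpha$-approximate tour of any subset of the nodes can be computed in polynomial time. Then, for every fixed $m$ and $\eps>0$, \ros\ with $m$ machines has a polynomial time $(\alpha+\eps)$-approximation algorithm.
\end{theorem}

For arbitrary metrics, Karlin, Klein, and Oveis Gharan \cite{KKO23} give a deterministic algorithm with a constant $\alpha<3/2$. On a tree, an optimal tour of a subset traverses the subtree spanning it twice. There is a PTAS for tours of a subset of the vertices of a planar graph with nonnegative edge lengths \cite{Klein06}, and for tours of points in the Euclidean plane \cite{Arora98,Mitchell99}.

\begin{corollary}
For every fixed $m$, \ros\ has a polynomial time approximation algorithm with a ratio below $3/2$. It has a PTAS if the travel times are the distances in a tree, in a planar graph, or in the Euclidean plane.
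\end{corollary}

We remark that Step 1 treats each machine separately, and that the later steps never compare the distances of different machines. Theorem~\ref{theo:main} therefore also holds if every machine has its own depot and its own metric, provided that $\calA$ applies to each of these metrics. One only has to use a separate tour for each machine in the definition of $U$.

\section{The Standard Lower Bound for Two Machines}
\label{sec:two}

In this section $m=2$. The upper bound below is due to Chernykh {\em et al.}~\cite{CKS13}. We include a short proof for completeness.

\begin{lemma}[Chernykh {\em et al.}~\cite{CKS13}]\label{lem:upper}
Every two-machine instance satisfies $\lambda^*\leq\frac43\lambda_0$.
\end{lemma}
\begin{proof}
Number the jobs in the order of a shortest tour that starts at the depot.

Suppose first that every job has length at most $2\lambda_0/3$. Let $M_1$ follow the tour forwards and $M_2$ follow it backwards, without waiting. Both return by time $\lambda_0$, so we may assume that some job $J_j$ is bad. We can remove its conflict by postponing either of its operations until the other completes. The two possible delays sum to $p_j$, so by symmetry we may assume that the delay of $O_{2j}$ is at most $\lambda_0/3$. Postpone $O_{2j}$ and all later operations of $M_2$ by this amount. Now $M_1$ completes each of $J_1,\ldots,J_j$ by the time $M_2$ starts it, and $M_2$ completes each remaining job by the time $M_1$ starts it. The schedule is feasible and has makespan at most $4\lambda_0/3$.

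Suppose next that $p_j>2\lambda_0/3$ for some $j$. Then $\tau=d(o,v_j)$ satisfies $2\tau<\lambda_0/3$. Machine $M_2$ follows the tour and processes all other jobs. It then makes a round trip from the depot to $J_j$, where it waits for $M_1$ if necessary. Machine $M_1$ first makes a round trip to $J_j$. It then follows the tour in the same direction as $M_2$, leaving as soon as possible but not before time $\ell_2-p_{2j}$. On the tour, $M_2$ spends only $\ell_2-p_{2j}$ time on processing, so it completes each job by the time $M_1$ arrives. The schedule is thus feasible, and its makespan is at most
\[
\max\{\ell_1+T^*+2\tau,\ \ \ell_2+T^*+2\tau,\ \ p_j+2\tau,\ \ \ell_1+\ell_2-p_j+T^*\}\ \leq\ \tfrac43\lambda_0 .\qedhere
\]
\end{proof}

The two terms of $\lambda_0$ may rely on different edges of the network. Our instance has a shortcut to a long job that no short tour can use.

Let $G$ be the cycle $u_0,u_1,\ldots,u_7$ with edges of length $1$, together with a {\em chord} $u_0u_4$ of length $2$. The travel times are the distances in $G$, and the depot is $u_0$. Every other node holds one job. Both operations of the job at $u_4$ have processing time $4$, and all other operations have processing time $0$. We have $T^*=8$, because there are eight nodes at pairwise distances at least $1$. Hence $\lambda_0=\max\{4+8,\ 8+2\cdot 2\}=12$.

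\begin{lemma}\label{lem:chord}
A closed walk in $G$ that visits all nodes and uses the chord has length at least $12$.
\end{lemma}
\begin{proof}
The nodes $u_0$ and $u_4$ divide the cycle into two {\em halves} of four edges each. Count how often the walk traverses each edge. At every node, these counts have an even sum. Hence the four counts on a half all have the same parity. If they are odd, the half contributes at least $4$ to the length. If they are even, then at most one of them is zero, since the walk could not reach a node between two unused edges. The half then contributes at least $6$.

If the chord is used at least twice, the length is at least $4+4+4$. If it is used once, the parity condition at $u_0$ shows that one half is odd and the other is even. The length is then at least $2+4+6$.
\end{proof}

Consider any feasible schedule. Replace each trip of a machine by a shortest path in $G$, so that each route becomes a closed walk through all nodes. If one of the two walks uses the chord, then by Lemma~\ref{lem:chord} its machine returns no earlier than time $12+4=16$. Otherwise, both machines stay on the cycle. The first operation at $u_4$ then starts no earlier than time $4$, the second completes no earlier than time $12$, and its machine returns no earlier than time $16$. Thus $\lambda^*\geq 16=\frac43\lambda_0$. Together with Lemma~\ref{lem:upper}, this gives the following result.

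\begin{theorem}\label{theo:gap}
For two machines, the largest possible value of $\lambda^*/\lambda_0$ is exactly $4/3$. It is attained on a planar network with eight nodes.
\end{theorem}

If processing times are required to be positive, replacing the zeros by small positive values gives ratios arbitrarily close to $4/3$.

\section{Conclusions}
\label{sec:concl}

For every fixed number of machines, the routing open shop can be approximated as well as metric TSP, up to an arbitrarily small loss. For two machines, the optimal makespan can be as large as $4/3$ times the standard lower bound, and no larger.

The degree of our polynomial running time grows very quickly with $m$ and $1/\eps$, so the algorithm is not practical. It would be interesting to know whether the degree can be made independent of $m$, and whether a simple algorithm achieves the ratio $3/2$ for two machines. Another question concerns the routing flow shop, in which the operations of each job must be performed in a prescribed order. There the small jobs also constrain the routes of different machines jointly, so the routes can no longer be computed one machine at a time.

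\end{document}
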